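# Extending structures of associative algebras: a cohomological classification with an optimal finite bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Agore and Militaru classified the algebras containing a given algebra $A$ in codimension $c$ by the solutions of twelve compatibility conditions modulo equivalence. We decompose their classifying set into orbit spaces of second relative Hochschild cohomology groups of algebras of dimension at most $N(c)$, independently of $A$. We determine the optimal $N(c)$ for every $c$ and every field, together with all extremal cases. It is asymptotic to $4c^3/27$, whereas Mekei's bound is $c^3+2c^2+2c$. We also obtain the sharp form of Lewin's theorem on subrings of finite index.

## 1. Introduction

Algebras are associative and unital over an arbitrary field $k$, and subalgebras share the unit, unless stated otherwise. Fix an integer $c\ge1$. Let $\operatorname{Extd}_c(A)$ be the set of extensions $A\subseteq E$ with $\dim E/A=c$, up to isomorphisms fixing $A$ pointwise. Let $\operatorname{Gal}(E/A)$ be the group of automorphisms of $E$ fixing $A$ pointwise.

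The *core* of an extension is $\{e\in E: EeE\subseteq A\}$, the largest ideal of $E$ contained in $A$. The extension is *core-free* if its core is zero.

### 1.1. Known results

The main theorem of Agore and Militaru [1] identifies $\operatorname{Extd}_c(A)$ with a set $\mathcal{AH}^2_A(k^c,A)$. This is the set of systems of six bilinear maps satisfying twelve conditions, modulo change of complement and basis. They also embed $\operatorname{Gal}(E/A)$ in $\operatorname{Hom}(k^c,A)\rtimes \mathrm{GL}_c(k)$.

Their method is developed in [2] and was extended to all multilinear varieties by Liu, Wan and Zhou [8]. The answer there is again a solution set of equations on all of $A$, with no linear structure. In the opposite direction, for a given finite-dimensional algebra, Iovanov and Sistko [6] classified maximal subalgebras, and Sercombe and Shalev [11] determined the maximal length of chains of subalgebras.

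Lewin [7] proved that a subring of finite index contains an ideal of finite index. Mekei [10] proved that a subalgebra of codimension $c$ contains an ideal of codimension at most $c(c^2+2c+2)$ in the ambient algebra. I quote this from [3, §8], and it is the best earlier bound I know of.

### 1.2. Types

Let $I$ be an ideal of $A$. Put $\bar A=A/I$ and $Z=\{z\in I:zI=Iz=0\}$.

A *multiplier* $m$ of $I$ is a pair of linear operators $i\mapsto mi$ and $i\mapsto im$ on $I$ satisfying
$$m(ij)=(mi)j,\qquad (ij)m=i(jm),\qquad i(mj)=(im)j .$$
Multipliers form an algebra $\operatorname{Mult}(I)$ and preserve $Z$. The natural map $\iota:I\to\operatorname{Mult}(I)$ has kernel $Z$ and satisfies $m\iota(i)=\iota(mi)$ and $\iota(i)m=\iota(im)$. Put $\operatorname{Out}(I)=\operatorname{Mult}(I)/\iota(I)$.

Multipliers $m,n$ are *permutable* if $(mi)n=m(in)$ and $(ni)m=n(im)$ for all $i\in I$. This depends only on their classes in $\operatorname{Out}(I)$. A *coupling* is an algebra map $\theta:B\to\operatorname{Out}(I)$ any two of whose values, equal or not, are permutable. A coupling makes $Z$ a $B$-bimodule. Multiplication in $A$ gives a coupling $\theta_A$ on $\bar A$.

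A **type** of codimension $c$ over $A$ is a triple $\tau=(I,B,\theta)$ in which

- $I$ is an ideal of $A$;
- $\bar A\subseteq B$ is a core-free extension of codimension $c$;
- $\theta$ is a coupling on $B$ extending $\theta_A$.

An isomorphism between types with the same $I$ is an isomorphism $B\to B'$ over $\bar A$ that respects the couplings. Types with different $I$ are not isomorphic. Let $G_\tau$ be the automorphism group of $\tau$.

Let $C^n(\tau)$ be the space of normalized Hochschild cochains $B^{\otimes n}\to Z$ vanishing on $\bar A^{\otimes n}$. In particular $C^0(\tau)=0$. Write $H^n(\tau)$ for the cohomology of this complex.

### 1.3. New results

Define
$$
N(c)=\begin{cases}(c+1)^2,& c\le4,\\[2pt]
\lceil c/3\rceil\big(\lfloor 2c/3\rfloor+1\big)^2+\lfloor 2c/3\rfloor+2,& c\ge5.\end{cases}
$$

| $c$ | 1 | 2 | 3 | 4 | 5 | 6 | 7 | 8 |
|---|---|---|---|---|---|---|---|---|
| Mekei's bound | 5 | 20 | 51 | 104 | 185 | 300 | 455 | 656 |
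| $N(c)$ | 4 | 9 | 16 | 25 | 37 | 56 | 81 | 115 |

**Theorem A.** *Let $A$ be any algebra.*

1. *Every type $\tau=(I,B,\theta)$ of codimension $c$ has an obstruction class $o(\tau)\in H^3(\tau)$. When $o(\tau)=0$, the group $G_\tau$ acts on $H^2(\tau)$ by affine transformations, and*
$$
\mathcal{AH}^2_A(k^c,A)\cong\operatorname{Extd}_c(A)\cong\bigsqcup_{[\tau]:\ o(\tau)=0}H^2(\tau)/G_\tau .
$$
2. *If $E$ corresponds to $\eta\in H^2(\tau)$, there is an exact sequence*
$$0\to H^1(\tau)\to\operatorname{Gal}(E/A)\to\operatorname{Stab}_{G_\tau}(\eta)\to1 .$$
3. *Every type of codimension $c$ has $\dim B\le N(c)$. For every $k$ and $c$, equality holds for some $A$ and some type with $o(\tau)=0$.*

For a subspace $U\subseteq V$, let $S_U=k1+\operatorname{Hom}(V/U,U)$. This is a commutative subalgebra of $\operatorname{End}V$.

**Theorem B.** *A core-free extension $\bar A\subseteq B$ of codimension $c$ has $\dim B\le N(c)$. Up to isomorphism of pairs, equality holds exactly in the following cases.*

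- *$c\le4$, $B=M_{c+1}(k)$, and $\bar A$ is the stabilizer of a line or of a hyperplane.*
- *$c\ge5$, $B=\operatorname{End}_{S_U}(S_U\oplus V)$ with $\dim V=c$ and $\dim U=\lceil c/3\rceil$, and $\bar A$ is the stabilizer of the summand $S_U$.*

**Corollary C.** *Units are not assumed here.*

1. *A subalgebra of codimension $c$ in an algebra $E$ contains an ideal of $E$ of codimension at most $N(c)$.*
2. *A subring of index $n=\prod_{p\mid n} p^{c_p}$ in a ring $E$ contains an ideal of $E$ whose index divides $\prod_{p\mid n} p^{N(c_p)}$.*

*These bounds are best possible for every $k$, $c$ and $n$.*

The cocycle calculus behind Theorem A(1) is a relative version of the extension theory of Hochschild [5] and Mac Lane [9]. Part (2) is an analogue of Wells's exact sequence [12]. The main work lies in Theorem B. Its proof uses Borel's fixed point theorem, a technique for extremal problems on spaces of matrices that I take from work such as [4].

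Theorem A does not list the core-free extensions for general $c$, since these include $k\subseteq B$ for every algebra $B$ of dimension $c+1$. Section 5 lists them for $c=1$ and computes the cohomology groups.

## 2. Commuting spaces of operators

Let $\dim V=c$. Let $L,R\subseteq\operatorname{End}V$ be subspaces containing $1$, with $\ell r=r\ell$ for all $\ell\in L$ and $r\in R$. Define
$$M(L,R)=\{\mu:V\times V\to V\text{ bilinear}:\ \mu(u,-)\in L,\ \mu(-,v)\in R\text{ for all }u,v\},$$
$$\Phi(L,R)=c+\dim L+\dim R+\dim M(L,R).$$
The number $\Phi$ is symmetric in $L,R$ and is unchanged by extension of scalars.

**Proposition 1.** *We have $\Phi(L,R)\le N(c)$. If $L,R$ are subalgebras, equality holds exactly when*

- *$c\le4$ and $\{L,R\}=\{k1,\operatorname{End}V\}$, or*
- *$c\ge5$ and $L=R=S_U$ with $\dim U=\lceil c/3\rceil$.*

**Proof.**

*Step 1: a numerical maximum.* Put $F(x)=(c-x)(x+1)^2+x+2$. For an integer $2\le x\le c-1$ and $w=c-x$,
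$$F(x)-F(x-1)=w(2x+1)-x^2+1 .$$
This is positive if $2w\ge x$, and is at most $(1-x)/2<0$ if $2w\le x-1$. So for $c\ge3$ the unique maximum on this range is at $x=\lfloor 2c/3\rfloor$.

For $c=3,4$ the maximum is $13,22$ respectively, which is less than $(c+1)^2$. For $c\ge5$ it is $N(c)$, and it exceeds $(c+1)^2$ because
$$F(c-2)-(c+1)^2=c^2-5c+1>0.$$

If $L=k1$, every $\mu\in M(L,R)$ has the form $\mu(u,v)=\alpha(u)v$ with $\alpha\in V^*$. Hence $\Phi\le(c+1)^2$, with equality exactly when $R=\operatorname{End}V$.

If $\dim U=w$, then $M(S_U,S_U)$ contains $\operatorname{Hom}(V/U\otimes V/U,U)$. Hence
$$\Phi(S_U,S_U)\ge c+2(1+xw)+x^2w=F(x).$$
Thus the listed pairs have $\Phi\ge N(c)$.

*Step 2: degeneration.* Extend scalars so that $k$ is algebraically closed. Fix a basis $e_1,\dots,e_c$, with matrix units $e_{ij}$ and last coordinate function $\varepsilon$.

Consider the closure of the $\mathrm{GL}(V)$-orbit of $(L,R,M(L,R))$ in a product of three Grassmannians. Borel's theorem says that a connected solvable linear algebraic group acting on a nonempty projective variety has a fixed point. So this closure contains a point $(L',R',M')$ fixed by the upper triangular group.

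The conditions $1\in L'\cap R'$, $[L',R']=0$ and $M'\subseteq M(L',R')$ are closed, so they hold at this point. Therefore
$$\Phi(L,R)\le\Phi(L',R').$$
By Step 1 we may assume that neither $L$ nor $R$ is $k1$. The same is then true of $L'$ and $R'$, and $c\ge2$.

*Step 3: the fixed point.* Let $S$ be either $L'$ or $R'$. Since $S$ is stable under the diagonal torus, it is spanned by diagonal matrices and matrix units. Conjugating by $1+te_{ij}$ with $i<j$ and comparing powers of $t$ shows that $S$ is stable under
$$s\mapsto[s,e_{ij}]\qquad\text{and}\qquad s\mapsto e_{ij}se_{ij}.$$
It is also stable under $s\mapsto[s,e_{ii}]$.

Apply the first operation to a nonscalar diagonal matrix in $S$, or the second to a lower matrix unit in $S$, if necessary. This shows that $S$ contains some $e_{ij}$ with $i<j$. Further commutators give $e_{1c}\in S$.

So every $s\in L'\cup R'$ commutes with $e_{1c}$. Thus $se_1=\lambda e_1$ and $\varepsilon s=\lambda\varepsilon$ for some scalar $\lambda$. Write
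$$L'=k1\oplus L_0,\qquad R'=k1\oplus R_0,$$
where $L_0$ and $R_0$ consist of the elements killing $e_1$. These elements also satisfy $\varepsilon s=0$.

For $s\in L_0$ and any $j$ we have $se_{jc}=[s,e_{jc}]\in L'$. For $t\in R_0$ this gives $tse_{jc}=se_{jc}t=0$. Hence $R_0L_0=0$, and by symmetry $L_0R_0=0$.

The subspaces $U_1=L_0V$ and $U_2=R_0V$ are nonzero and lie in $\ker\varepsilon$. They are stable under the upper triangular group, so they are nested. By symmetry assume $U_1\subseteq U_2$. Put
$$w=\dim U_1,\qquad x=c-w,\qquad y=c-\dim U_2,$$
so that $1\le y\le x$. We have
$$L_0\subseteq\operatorname{Hom}(V/U_2,U_1),\qquad R_0\subseteq\operatorname{Hom}(V/U_1,U_2).\tag{1}$$

For $\mu\in M(L',R')$, define linear forms $\alpha,\beta$ by
$$\mu(u,-)\in\alpha(u)1+L_0,\qquad \mu(-,v)\in\beta(v)1+R_0.$$
If a nonzero form $\psi$ vanishes on $U_2$, applying it to $\mu(u,v)$ gives $\alpha(u)\psi(v)=\beta(v)\psi(u)$. Thus $\alpha=\beta\in k\psi$. So $\alpha=\beta=0$ if $y\ge2$, and $\alpha=\beta$ lies on a fixed line if $y=1$.

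When $\alpha=\beta=0$, (1) gives $\mu\in\operatorname{Hom}(V/U_1\otimes V/U_2,U_1)$. Altogether,
$$
\begin{aligned}
\Phi(L',R')&\le c+2+yw+x(c-y)+xyw+\delta_{y,1}\\
&=c+2+cx+y\big(w+x(w-1)\big)+\delta_{y,1}.
\end{aligned}\tag{2}
$$
If $x=1$, the right side is $4c<(c+1)^2$. If $x\ge2$, it is at most its value at $y=x$, because the coefficient of $y$ is at least $1$. That value is $F(x)$. With Step 1, this proves the inequality and settles equality for $c\le4$.

*Step 4: equality for $c\ge5$.* Suppose $L,R$ are subalgebras and $\Phi(L,R)=N(c)$. Equality in (2) forces
$$x=y=\lfloor 2c/3\rfloor\ge3,\qquad L'=R'=S_{U_1}.$$
Writing $M=M(L,R)$, we get $\dim L=\dim R=xw+1$ and $\dim M=x^2w$. Since $L$ and $R$ commute, every $\mu\in M$ satisfies
$$\mu(\ell u,v)=\ell\mu(u,v),\qquad \mu(u,rv)=r\mu(u,v)\qquad(\ell\in L,\ r\in R).\tag{3}$$

The $L$-module $V$ cannot be generated by $x-1$ elements. Otherwise (3) would give $\dim M\le(x-1)(xw+1)<x^2w$. The same holds for $R$.

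The open set $\{v:\dim Lv\ge w+1\}$ is nonempty. Indeed, the condition that $\dim Lv\le w$ for all $v$ is closed and $\mathrm{GL}(V)$-invariant, and it fails for $L'$. The same holds for $R$.

The algebras $L$ and $R$ have finitely many characters. So we can choose $v$ in both open sets and outside every proper subspace of the form $(\ker\lambda)V$, where $\lambda$ is a character of $L$ or $R$.

The module $V/Lv$ has dimension at most $x-1$ and cannot be generated by $x-2$ elements. Hence it has dimension $x-1$, and all its cyclic submodules have dimension at most one. So $L$ acts on it through a character.

Let $\mathfrak m$ be the kernel of this character and put $U=\mathfrak mV$. Then $U\subseteq Lv$, and $v\notin U$ by our choice. Therefore $Lv=kv\oplus U$ and $\dim U=w$. In the same way we get a codimension-one ideal $\mathfrak m'$ of $R$ such that $U'=\mathfrak m'V$ has dimension $w$ and $Rv=kv\oplus U'$.

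Choose complements $X$ of $U$ and $X'$ of $U'$, both containing $v$. Then $LX=V=RX'$.

For $\mu\in M$, write $\mu(u,-)\in\alpha(u)1+\mathfrak m$ and $\mu(-,u)\in\beta(u)1+\mathfrak m'$. By (3), $\alpha(U)=0$ and $\beta(U')=0$. So the subspace of $M$ on which $\alpha=\beta=0$ has dimension at least
$$x^2w-2x>x^2(w-1).$$
By (3), restriction embeds this subspace in $\operatorname{Hom}(X\otimes X',U\cap U')$. Hence $U=U'$, and we may take $X=X'$.

Restriction to $X$ embeds both $\mathfrak m$ and $\mathfrak m'$ in $\operatorname{Hom}(X,U)$, because $L,R$ commute and $RX=LX=V$. By dimension, both embeddings are bijective.

Suppose $a\in\mathfrak m$ kills some $0\ne v_0\in X$. Given $u\in U$, choose $b\in\mathfrak m'$ with $bv_0=u$. Then $au=bav_0=0$. Such elements $a$ span $\mathfrak m$, because $x\ge2$. Thus $\mathfrak mU=0$, and $L=S_U$ by dimension. By symmetry $R=S_U$.

Finally, $M=\operatorname{Hom}(V/U\otimes V/U,U)$ by dimension. So $U$ is spanned by the values of the elements of $M$, and is therefore defined over the original field. The equalities $L=R=S_U$ descend to that field. ∎

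## 3. Proofs of Theorem B and Corollary C

### 3.1. A faithful representation

The following construction works for unital rings as well as algebras. For rings, $M(L,R)$ is defined using biadditive maps.

Let $A\subseteq E$ have core $I$. Put
$$V=E/A,\qquad K=\{a\in A:Ea\subseteq A\},\qquad R=A/K,\qquad P=E/K .$$
Here $K$ is a left ideal of $E$, and it is the annihilator of the right $A$-module $V$. So $V$ is a faithful right $R$-module, $P$ is an $(E,R)$-bimodule, and
$$0\to R\to P\to V\to0$$
is an exact sequence of right $R$-modules.

An element $e\in E$ kills $P$ exactly when $EeE\subseteq A$. Hence
$$E/I\hookrightarrow\operatorname{End}_R(P),\tag{4}$$
and $A/I$ is the stabilizer of $R\subseteq P$ in $E/I$. Evaluation at $1\in R$ and projection to $V$ give exact sequences
$$
\begin{aligned}
&0\to\operatorname{Hom}_R(V,P)\to\operatorname{End}_R(P)\to P,\\
&0\to\operatorname{Hom}_R(V,R)\to\operatorname{Hom}_R(V,P)\to\operatorname{End}_R(V).
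\end{aligned}\tag{5}
$$

Let $L=\operatorname{End}_R(V)$, and let $R^\circ\cong R^{\mathrm{op}}$ be the ring of operators by which $R$ acts on $V$. Since $V$ is faithful, the assignment $\phi\mapsto\big((u,v)\mapsto u\phi(v)\big)$ is an isomorphism
$$\operatorname{Hom}_R(V,R)\cong M(L,R^\circ).\tag{6}$$

### 3.2. Proof of Theorem B

By (4)–(6) and Proposition 1,
$$\dim E/I\le\dim\operatorname{End}_R(P)\le\Phi(L,R^\circ)\le N(c).$$

Suppose $I=0$ and equality holds throughout. Then $E=\operatorname{End}_R(P)$ and the last map in (5) is onto. So $\mathrm{id}_V$ lifts to $P$, and $P\cong R\oplus V$. Proposition 1 leaves three possibilities.

- If $c\le4$ and $R=k$, we get the stabilizer of a line in $M_{c+1}(k)$.
- If $c\le4$ and $R^\circ=\operatorname{End}V$, then $R\cong V^c$ as a right module. We get the stabilizer of a hyperplane in $M_{c+1}(k)$.
- If $c\ge5$, then $R\cong R^\circ=S_U$, and we get the stated pair.

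Conversely, let $V$ be any faithful right module of dimension $c$ over an algebra $R$. Let $B=\operatorname{End}_R(R\oplus V)$, and let $\bar A$ be the stabilizer of $R$. Then $\bar A$ has codimension $\dim\operatorname{Hom}_R(R,V)=c$, and $\dim B=\Phi(L,R^\circ)$ by (6).

This extension is core-free. Given $0\ne b\in B$, choose $p\in R\oplus V$ with $b(p)\ne0$, and $b_1\in B$ with $b_1(1)=p$. If $b(p)\notin R$, then $bb_1\notin\bar A$. If $b(p)=r\in R$, choose $v\in V$ with $vr\ne0$, and $b_2\in B$ with $b_2(1)=v$. Then $b_2bb_1(1)=vr\notin R$, so $b_2bb_1\notin\bar A$.

In the three cases above, $L$ contains $\operatorname{End}V$, $k1$ and $S_U$ respectively. So $\dim B=N(c)$ by Proposition 1. ∎

### 3.3. Proof of Corollary C

Adjoining a unit to both $A$ and $E$ does not change $E/A$. The core of the resulting extension meets $E$ in an ideal contained in $A$. So we may assume that the extension is unital. Part (1), including sharpness, then follows from Theorem B applied to $A/I\subseteq E/I$.

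For (2), formulas (4)–(6) show that $|E/I|$ divides
$$|V|\,|L|\,|R^\circ|\,|M|,\qquad\text{where } M=M(L,R^\circ).$$
All these groups split compatibly into primary components. It therefore suffices to bound this product by $p^{N(c)}$ when $|V|=p^c$.

Put $V_i=p^iV$ for $i\ge0$ and $V_i=V$ for $i<0$. Then $W=\bigoplus_i V_i/V_{i+1}$ is an $\mathbb F_p$-space of dimension $c$.

Let $H$ be a group of multiadditive maps $V^m\to V$, where $m=1$ or $2$. Let $H_d$ consist of those $f\in H$ with
$$f(V_{i_1},\dots,V_{i_m})\subseteq V_{i_1+\dots+i_m+d}\qquad\text{for all }i_1,\dots,i_m\ge0.$$
Then $H_d=H$ for $d\ll0$ and $H_d=0$ for $d\gg0$. Each $f\in H_d$ induces a multilinear map on $W$, homogeneous of degree $d$, which vanishes exactly when $f\in H_{d+1}$. So $\operatorname{gr}H=\bigoplus_d H_d/H_{d+1}$ is a space of multilinear maps on $W$ with $|\operatorname{gr}H|=|H|$.

Passing to induced maps respects composition and partial evaluation. Hence $\operatorname{gr}L$ and $\operatorname{gr}R^\circ$ commute and contain $1$, and
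$$\operatorname{gr}M\subseteq M(\operatorname{gr}L,\operatorname{gr}R^\circ).$$
Proposition 1 over $\mathbb F_p$ gives the required bound.

For sharpness, take the product over $p\mid n$ of the extremal pairs of Theorem B over $\mathbb F_p$ in codimension $c_p$. ∎

## 4. Proof of Theorem A

Part (3) follows from Theorem B. For equality, take an extremal pair with $A=\bar A$ and $I=0$. Then $Z=0$, so the obstruction vanishes.

For parts (1) and (2), fix a type $\tau=(I,B,\theta)$. A *realization* of $\tau$ is an extension $E$ of $A$ together with a surjective algebra map $\pi:E\to B$ such that

- $\pi$ extends $A\to\bar A$ and has kernel $I$;
- each $e\in E$ acts on $I$ by a multiplier of class $\theta(\pi e)$.

Isomorphisms of realizations fix $A$ pointwise and commute with $\pi$.

*Step 1: factor sets.* Choose a linear section $s:\bar A\to A$ with $s(1)=1$. Choose a linear lift $\sigma:B\to\operatorname{Mult}(I)$ of $\theta$ such that $\sigma_a$ is multiplication by $s(a)$ for $a\in\bar A$.

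A *factor set* is a bilinear map $f:B\times B\to I$ with $f(1,-)=f(-,1)=0$ and
$$\iota f(x,y)=\sigma_x\sigma_y-\sigma_{xy},\qquad f(a,b)=s(a)s(b)-s(ab)$$
for $x,y\in B$ and $a,b\in\bar A$. Factor sets exist: define one on a basis of $B$ that extends a basis of $\bar A$ containing $1$. Since $\ker\iota=Z$, they form a torsor under $C^2(\tau)$.

Let $E_f=I\oplus B$, with product
$$(i,x)(j,y)=\big(ij+\sigma_xj+i\sigma_y+f(x,y),\ xy\big).$$
This is a unital, possibly nonassociative algebra. It contains $A$ through $i+s(a)\mapsto(i,a)$. If it is associative, it is a realization of $\tau$.

Every realization is isomorphic to some $E_f$. To see this, extend $s$ to a linear section of $\pi$. Then correct it by a linear map $B\to I$ vanishing on $\bar A$, so that it induces $\sigma$.

*Step 2: the obstruction.* The associator $[a,b,d]=a(bd)-(ab)d$ of $E_f$ vanishes whenever an argument lies in $I$:

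- With at least two arguments in $I$, this is associativity of $I$ or a multiplier identity.
- For $(x,i,y)$ with $x,y\in B$, it is permutability.
- For $(x,y,i)$ and $(i,x,y)$, it is the equation for $\iota f$.

The associator is therefore determined by
$$h_f(x,y,z)=\sigma_xf(y,z)-f(xy,z)+f(x,yz)-f(x,y)\sigma_z .$$
Substituting the equation for $\iota f$ gives $\iota h_f=0$. Also, $h_f$ is normalized, and it vanishes on $\bar A^{\otimes3}$ because $A$ is associative. So $h_f\in C^3(\tau)$.

Every bilinear product satisfies the identity
$$a[b,d,e]-[ab,d,e]+[a,bd,e]-[a,b,de]+[a,b,d]e=0.$$
In $E_f$ this says that $\delta h_f=0$. Moreover $h_{f+g}=h_f+\delta g$ for $g\in C^2(\tau)$. Define
$$o(\tau)=[h_f]\in H^3(\tau).$$

This class does not depend on $s$ and $\sigma$. Any other choices have the form $s+r|_{\bar A}$ and $\sigma+\iota r$, for a linear map $r:B\to I$ with $r(1)=0$. The section $x\mapsto(r(x),x)$ of the same algebra $E_f$ gives a factor set for these choices, with the same associator.

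It follows that realizations exist exactly when $o(\tau)=0$. In that case the factor sets with $E_f$ associative form a torsor under the $2$-cocycles.

*Step 3: isomorphisms of realizations.* An isomorphism $E_f\to E_{f'}$ of realizations has the form
$$(i,x)\mapsto(i+r(x),x),$$
where $r:B\to I$ is linear and $r(\bar A)=0$. Such a map respects products with elements of $I$ exactly when $r(B)\subseteq Z$. It then respects the remaining products exactly when $f-f'=\delta r$.

So the set $\mathcal R_\tau$ of isomorphism classes of realizations, when nonempty, is a torsor under $H^2(\tau)$. The automorphisms of a realization are the $1$-cocycles, and these form $H^1(\tau)$ because $C^0(\tau)=0$.

The torsor structure involves no choices. A cocycle $g$ changes the product of $(E,\pi)$ to
$$e*e'=ee'+g(\pi e,\pi e').$$
The group $G_\tau$ acts on $\mathcal R_\tau$ by $\gamma\cdot(E,\pi)=(E,\gamma\pi)$. The formula for $*$ shows that, for $\rho\in\mathcal R_\tau$,
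$$\gamma\cdot(\rho+[g])=\gamma\cdot\rho+\big[g\circ(\gamma^{-1}\otimes\gamma^{-1})\big].$$
Choosing a base point identifies $\mathcal R_\tau$ with $H^2(\tau)$, and the action becomes affine.

*Step 4: forgetting $\pi$.* An extension $A\subseteq E$ of codimension $c$ with core $I$ realizes the type $(I,E/I,\theta_E)$, where $\theta_E$ is induced by multiplication. Conversely, any realization of $(I,B,\theta)$ has codimension $c$. Its core is $I$, because $\bar A\subseteq B$ is core-free.

An isomorphism of extensions preserves the core, so it induces an isomorphism of types. Hence two realizations of $\tau$ are isomorphic as extensions exactly when their classes lie in one $G_\tau$-orbit. This proves the second bijection in (1). The first is the main theorem of [1].

In particular, each $\varphi\in\operatorname{Gal}(E/A)$ induces $\gamma\in G_\tau$ with $\pi\varphi=\gamma\pi$. A given $\gamma$ arises in this way exactly when $(E,\gamma\pi)\cong(E,\pi)$. The kernel of $\varphi\mapsto\gamma$ is the automorphism group of the realization. This proves (2). ∎

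**Remark.** The second classifying set $\mathcal{AH}^2(V,A)$ of [1] also records an isomorphism $E/A\cong V$. The same proof decomposes it, once an isomorphism $B/\bar A\cong V$ is made part of the definition of a type.

## 5. Two applications

### 5.1. Semiprime algebras

**Corollary 2.** *If $A$ is semiprime, then $\operatorname{Extd}_c(A)$ is in bijection with the set of isomorphism classes of types of codimension $c$. Moreover, $\operatorname{Gal}(E/A)\cong G_\tau$ embeds in $\mathrm{GL}_{N(c)}(k)$, whatever the dimension of $A$.*

**Proof.** The space $Z$ is an ideal of $A$ with $Z^2=0$, so $Z=0$. All the groups $H^n(\tau)$ vanish. The group $G_\tau$ acts faithfully on $B$, and $\dim B\le N(c)$. ∎

### 5.2. Codimension one

Let $T_2\subset M_2(k)$ be the algebra of upper triangular matrices.

**Corollary 3.** *For any algebra $A$, each type of codimension one belongs to exactly one of the following families.*

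**(a)** *$\bar A=k$ and $B=k[t]/(t^2-ut-v)$ with $u,v\in k$. Define $D,S:Z\to Z$ by $Dz=tz-zt$ and $Sz=tz+zt-uz$. Then*
$$H^1\cong\ker S,\qquad H^2\cong\ker D/\operatorname{im}S,\qquad H^3\cong\ker S/\operatorname{im}D.$$

**(b)** *$B=T_2$ and $\bar A$ is its diagonal subalgebra. Then $H^1\cong e_{11}Ze_{22}$ and $H^2=H^3=0$, so each type gives exactly one extension. Its Galois group is $e_{11}Ze_{22}$ if $\theta(e_{12})\ne0$. Otherwise the Galois group has $e_{11}Ze_{22}$ as a normal subgroup with quotient $k^\times$.*

**(c)** *$\bar A=T_2$ and $B=M_2(k)$. Then $H^1=H^2=H^3=0$. Each ideal $I$ with $A/I\cong T_2$ is the core of at most one extension of codimension one. This extension exists exactly when $\theta_A$ extends to a coupling on $M_2(k)$, and its Galois group is trivial.*

**Proof.** For $c=1$, Section 3.1 gives $R=k$ and $B\subseteq M_2(k)$. The subalgebra $\bar A$ is the stabilizer in $B$ of a line that $B$ does not preserve. The cases $\dim B=2$ and $\dim B=4$ give (a) and (c).

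If $\dim B=3$, its orthogonal complement for the trace form is a line $kn$ with $Bn=kn$. So $n$ has rank one, and $B$ is the stabilizer of $\operatorname{im}n$. Then $\bar A$ is the stabilizer of two distinct lines, which gives (b).

Restriction of cochains gives exact sequences
$$HH^{n-1}(\bar A,Z)\to H^n(\tau)\to HH^n(B,Z).\tag{7}$$

In (a), $H^1$ is the space of derivations $B\to Z$, which is $\ker S$. For $n\ge2$ we have $H^n=HH^n(B,Z)$. These groups are computed by the standard periodic free $B\otimes B$-resolution of $B$, whose differentials are alternately $t\otimes1-1\otimes t$ and $t\otimes1+1\otimes t-u$.

For (b) and (c) we use two standard facts. The separable algebras $k\times k$ and $M_2(k)$ have $HH^n=0$ for $n\ge1$, and the path algebra $T_2$ has $HH^n=0$ for $n\ge2$, with any coefficients.

In (b), (7) gives $H^2=H^3=0$. A derivation vanishing on the diagonal is specified by an arbitrary value in $e_{11}Ze_{22}$ on $e_{12}$. The automorphisms of $T_2$ fixing the diagonal are the rescalings of $e_{12}$. So $G_\tau=k^\times$ if $\theta(e_{12})=0$, and $G_\tau=1$ otherwise. Now apply Theorem A.

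In (c), we also have $HH^1(T_2,Z)=0$. Indeed, modulo inner derivations, a derivation of $T_2$ vanishes on the diagonal and sends $e_{12}$ to some $z\in e_{11}Ze_{22}$. It is then the inner derivation defined by $e_{21}z$. So (7) gives $H^2=H^3=0$.

If a derivation $d$ of $M_2(k)$ vanishes on $T_2$, then
$$d(e_{21})=e_{22}\,d(e_{21})=e_{21}\,d(e_{12}e_{21})=0.$$
Hence $H^1=0$.

Every automorphism of $T_2$ is inner, so $B$ is unique up to isomorphism over $\bar A$. Finally, an algebra map $\phi$ on $M_2(k)$ is determined by its restriction to $T_2$: if $y,y'$ are two possible images of $e_{21}$, then $y=y\phi(e_{12})y'=y'$. Thus $\theta$ is unique if it exists, and $G_\tau=1$. ∎

**Example.** Let $A=k[x]/(x^2)$ and $c=1$. Only family (a) occurs, with $I=Z=kx$. A coupling is an ordered pair of characters of $B$.

The algebra $B=k\times k$ gives two types, each with $H^2=H^3=0$. The algebra $B=k[t]/(t^2)$ gives one type, with $H^2=k$. It is realized by the relations $t^2=dx$ and $tx=xt=0$ for $d\in k$, and $G_\tau=k^\times$ rescales $d$ by squares. Therefore
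$$|\operatorname{Extd}_1(A)|=3+[k^\times:(k^\times)^2].$$
The list in the arXiv version of [1] has one more entry, because its algebras $A_2^0$ and $A_5^0$ are equivalent under $y\mapsto x+y$.
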